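\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\oH}{\mathring{\mathrm H}^{1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L_\infty}
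\newcommand{\Km}{\mathcal K_\infty^-}
\newcommand{\Kz}{\mathcal K_\infty^{\le0}}
\newcommand{\one}{\mathbf 1}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fe}{\mathfrak e}
\newcommand{\hh}{\mathsf h}
\newcommand{\bb}{\mathsf b}
\newcommand{\ww}{\mathsf w}
\newcommand{\nn}{\mathsf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\morse}{morse}
\DeclareMathOperator{\sgn}{sgn}

\title{Liouville systems at resonance:\\ Critical points at infinity without nondegeneracy assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite-energy ends of descending flows for a resonant Liouville system with arbitrary positive $C^2$ weights. The reduced functional need not be Morse, the leading coefficient may vanish, and the coupling matrix need only be nonnegative and conditionally negative definite. For a flow that preserves the natural constraint, each end accumulates on a connected set of balanced critical configurations with nonpositive coefficient, and zero coefficients cannot be excluded. Without the constraint, the ends can be made to converge and to correspond exactly to the configurations with negative coefficient. We also compute the Leray--Schauder degree at resonance.
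\end{abstract}

\tableofcontents

\section{Introduction}

We determine where a descending trajectory of a resonant Liouville system escapes at finite energy when no nondegeneracy is imposed on the weights.

Let $(M,g)$ be a closed connected Riemann surface of area one, and let $n\ge2$. The system is
\begin{equation}\label{eq:system}
-\Delta_gu_i=\sum_{j=1}^na_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}\,dV_g}-1\right),\qquad i=1,\dots,n,
\end{equation}
with $\rho_j>0$ and positive weights $h_j\in C^2(M)$. Let $\oH$ be the space of $H^1$ functions of mean zero with the Dirichlet product, and put $\cH=(\oH)^n$, $A=(a_{ij})$ and $K=A^{-1}=(a^{ij})$. Our only hypothesis on the matrix is
\begin{enumerate}[label=(H),ref=(H)]
\item\label{H} $A$ is symmetric, $a_{ij}\ge0$, and $a^TAa<0$ whenever $a\ne0$ and $\sum_ia_i=0$.
\end{enumerate}
Fix $N\ge1$ and a resonant parameter
\[
\rho^*\in\Gamma_N:=\Big\{\rho\in(0,\infty)^n:\ \rho^TA\rho=8\pi N\sum_i\rho_i\Big\},\qquad \sigma:=\frac{\rho^*}{2\pi N}.
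\]
The solutions at $\rho^*$ are the critical points in $\cH$ of
\[
J(u)=\frac12\la Ku,u\ra-\sum_i\rho_i^*\log\int_Mh_ie^{u_i}\,dV_g .
\]

Lin and Zhang \cite{LZ11} obtained a priori bounds and the degree away from the hypersurfaces $\Gamma_N$. They assume
\begin{enumerate}[label=(H\arabic*)]
\item $A$ is symmetric, nonnegative, irreducible and invertible;
\item $a^{ii}\le0$, $a^{ij}\ge0$ for $i\neq j$, and $K$ has nonnegative row sums.
\end{enumerate}
These conditions imply \ref{H} (Lemma~\ref{lem:algebra}) and are strictly stronger. For $n=2$ they force $\max_ia_{ii}\le a_{12}$, whereas \ref{H} asks only for $a_{11}+a_{22}<2a_{12}$. Blow-up near $\Gamma_1$ is analyzed in \cite{LZ13}, and near $\Gamma_N$ in \cite{HZ,AFHZI}.

The data at infinity are recalled in Section~\ref{sec:prelim}. They consist of a reduced functional $\cF$ of $N$ distinct points, a notion of balanced configuration $p$ with relative log-scales $\delta^*(p)$, and a leading coefficient $\cL(p)$. We write $U_{p,\ell}$ for the sum of $N$ bubbles with centers $p_t$ and log-scales $\ell_t=L+\delta_t$, where $\sum_t\delta_t=0$. Put
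\[
\Kz=\{p:\nabla\cF(p)=0,\ p\text{ is balanced},\ \cL(p)\le0\},\qquad
\Km=\Kz\cap\{\cL<0\}.
\]
The permutation group $\mathcal S_N$ acts on both sets.

The closest earlier result is due to Ahmedou, Fey, Hu and Zhang \cite[Theorem~1.1]{AFHZII}. They construct a descending field whose critical points at infinity, that is, the limiting configurations of escaping trajectories up to permutation, form the set $\Km/\mathcal S_N$. They assume (H1), (H2), $h_j\in C^4$, and
\begin{enumerate}[label=(A\arabic*)]
\item $\cF$ is a Morse function;
\item $\cL\neq0$ at all balanced critical points of $\cF$.
\end{enumerate}
We remove (A1) and (A2). The functional $J$ is uniformly concave along $\cH^-=\{u\in\cH:\sigma\cdot u=0\}$. Hence all solutions lie on the natural constraint
\[
\cN=\{u\in\cH:\ DJ(u)=0\text{ on }\cH^-\},
\]
a smooth graph over $\oH$ on which they have finite Morse index.

\begin{theorem}\label{thm:main}
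Assume \ref{H}. Let $h_j\in C^2(M)$ be positive, let $\rho^*\in\Gamma_N$, and let $S_0\subset\Km$ be at most countable. There is a bounded, globally Lipschitz field $W\colon\cH\to\cH$, tangent to $\cN$, with $DJ(u)[W(u)]<0$ whenever $DJ(u)\neq0$, whose forward trajectories $u(s)$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A bounded trajectory converges in $\cH$ to a solution of \eqref{eq:system}.
\item If $u(s)$ is unbounded and $\inf_sJ(u(s))>-\infty$, then there are $p(s)$ and $\ell(s)$ with
\[
L(s)\to\infty,\qquad \|u(s)-U_{p(s),\ell(s)}\|+\|\nabla J(u(s))\|+|\delta(s)-\delta^*(p(s))|\to0 .
\]
The set $\Omega$ of limit points of $p(s)$ is a nonempty compact connected subset of $\Kz$, and
\[
J(u(s))\to C(v,N)-\frac1N\cF(p^*)\qquad\text{for every }p^*\in\Omega,
\]
where $C(v,N)$ is the constant in \eqref{eq:level}.
\item For each $p^*\in\Km$, some trajectory as in \textup{(ii)} has $\Omega=\{p^*\}$. For $p^*\in S_0$, this holds for a nonempty forward-invariant open set of initial data.
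\end{enumerate}
\end{theorem}

Under (A1)--(A2) the set $\Kz=\Km$ is finite, so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{AFHZII}. The countability of $S_0$ is necessary because $\cH$ is separable. For fields tangent to $\cN$, one cannot replace $\Kz$ by $\Km$ in (ii); see Section~\ref{sec:example}. When $\Kz$ contains a nontrivial continuum, we do not know whether a tangent field can always be chosen so that $\Omega$ is a point. The statement in \cite{AFHZII} does not require tangency, and in that class of fields its exact conclusion holds for all weights.

\begin{theorem}\label{thm:exact}
In the setting of Theorem~\ref{thm:main}, let $S\subset\Km$ be $\sigma$-compact and invariant under $\mathcal S_N$, with $S_0\subset S$. The choice $S=\Km$ is allowed. There is a bounded, globally Lipschitz field $W$ with $DJ[W]<0$ off $\Crit J$ such that \textup{(i)} holds, \textup{(ii)} holds with $\Omega$ a single point of $S$, and \textup{(iii)} holds for all $p^*\in S$. Its critical points at infinity are therefore in bijection with $S/\mathcal S_N$.
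\end{theorem}

The proof of Theorem~\ref{thm:exact} exploits the infinite dimension of $\cH^-$. Since $S$ may be empty, the list of ends of an unrestricted field is not an invariant of $J$. This is our reason for requiring tangency in Theorem~\ref{thm:main}. The next result gives $\Km$ a meaning that does not depend on any field. In it, $\bb(p)$ is the imbalance defined in \eqref{eq:imbalance}, and $\ind$ is the Poincar\'e--Hopf index.

\begin{theorem}\label{thm:degree}
In the setting of Theorem~\ref{thm:main}, assume \textup{(A2)} and that $|\bb|\le C|\nabla\cF|$ near $\Km$. Then $\Km$ is open and closed in $\Crit\cF$, the solution set at $\rho^*$ is compact, and its Leray--Schauder degree is
\[
\mathrm d_{\rho^*}=\prod_{j=1}^{N-1}\Big(1-\frac{\chi(M)}j\Big)+(-1)^N\ind\big(\nabla\cF,\Km/\mathcal S_N\big).
\]
\end{theorem}

The condition on $\bb$ is void for $N=1$. It also holds if the points of $\Km$ are nondegenerate, and then the index is $\sum_{[p]}(-1)^{\morse(\cF,p)}$. Thus Theorem~\ref{thm:degree} applies under (A1)--(A2), where it solves the resonant degree problem that motivates \cite{AFHZI}. Scalar counterparts are in \cite{CL03,ABA,AHWZ}. The following consequence is particular to systems.

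\begin{corollary}\label{cor:generic}
Assume \ref{H}, and fix $N\ge2$ and $\rho^*\in\Gamma_N$. For an open dense set of positive $h\in C^2(M)^n$, the set $\Kz$ is empty. For these weights \eqref{eq:system} has a solution at $\rho^*$ if $M$ has positive genus or if $N=2$.
\end{corollary}

We work in Bahri's framework \cite{Bahri} and use Lucia's deformation \cite{Lucia} away from the bubbles. The maximization along $\cH^-$ is a saddle point reduction, used for a two-component system by Jevnikar and Moon \cite{JM}. Crossing costs and tubes around balanced rays appear in \cite{AFHZII}, and the mass variance argument comes from \cite{AFHZI}. The trapping argument of \cite{AFHZII} needs the remaining energy to be small in terms of $L$. This is unavailable when critical values of $\cF$ accumulate. We replace it by barriers whose cost does not depend on $L$. They come from the semiconcavity of $J|_\cN$ and from a field that moves the centers only near constrained critical points. We analyze these points with Pohozaev identities and a reflection argument. No result of \cite{HZ,AFHZI,AFHZII} is assumed in the proofs.

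Section~\ref{sec:prelim} collects the resonant data and the energy of the bubbles. Section~\ref{sec:blowup} treats concentration and mass balance. Section~\ref{sec:reduced} studies $J|_\cN$ near infinity. Section~\ref{sec:fields} proves Theorems~\ref{thm:main} and~\ref{thm:exact}, and Section~\ref{sec:degree} computes the degree.

\section{Preliminary}\label{sec:prelim}

We omit sequence indices and pass to subsequences freely. Exponentials, logarithms and products such as $e^v\phi$ act componentwise. A function used as an element of $\oH$ is understood minus its mean. Let $G$ be the mean-zero Green function, $-\Delta_gG(\cdot,p)=\delta_p-1$, and let $\cG$ be its integral operator. Then
\[
\nabla J(u)=Ku-\cG\mu(u),\qquad \mu_i(u):=\frac{\rho_i^*h_ie^{u_i}}{H_i},\qquad H_i:=\int_Mh_ie^{u_i}\,dV_g\ge\min_Mh_i .
\]

\subsection{The coupling matrix and the entire profile}

Put $\one=(1,\dots,1)$, $\Lambda(a)=4\,\one\cdot a-a^TAa$ and $q(a)=Aa-2\one$. Call $a\in\R^n$ \emph{admissible} if $a\ge0$, $a\neq0$ and $\Lambda(a)=0$. The vector $\sigma$ is admissible.

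\begin{lemma}\label{lem:algebra}
Hypotheses \textup{(H1)--(H2)} imply \ref{H}. Under \ref{H}, the matrix $A$ satisfies \textup{(H1)} and has signature $(1,n-1)$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a$ is admissible, then $q(a)$ has positive entries and $q(a)^TKq(a)>0$.
\item If $a\neq a'$ are admissible, then $a'\not\le a$ and $(a-a')^TA(a-a')<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (H1)--(H2). The Perron vector of $A$ is a positive eigenvector of the irreducible matrix $K$, whose off-diagonal entries are nonnegative. Its eigenvalue is therefore simple and is the largest one of $K$. It is also the smallest positive one. So the signature is $(1,n-1)$. Since $\one^TK\one>0$, the form $A$ is negative on the $A$-orthogonal complement of $K\one$, which is $\one^\perp$.

Assume \ref{H}. Then $2a_{ij}>a_{ii}+a_{jj}\ge0$ for $i\ne j$. Thus $A$ is irreducible and $\one^TA\one>0$. The signature is $(1,n-1)$, and $\one^TK\one>0$ because $K\one$ is $A$-orthogonal to $\one^\perp$. Let $\mathscr C$ be the component of $\{x:x^TAx>0\}$ containing $\one$. It is a convex cone, and its closure contains the coordinate vectors $e_i$. An admissible $a$ lies in $\mathscr C$. So does $x=Kq(a)$, since
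\[
x^TAx=4\,\one^TK\one>0,\qquad a^TAx=2\,\one\cdot a>0 .
\]
Hence $q_i(a)=e_i^TAx>0$. Finally, $0=\Lambda(a')-\Lambda(a)=(a-a')\cdot(q(a)+q(a'))$. This excludes $a'\le a$ and makes $a-a'$ orthogonal for $A$ to a vector of $\mathscr C$.
\end{proof}

Set
\[
m=A\sigma,\qquad q=m-2\one,\qquad \hat q=\min_iq_i,\qquad \fs=\sigma\cdot m=4\,\one\cdot\sigma=2\,\sigma\cdot q .
\]
Then $0<\hat q\le2$, and $q=2\one$ if $\hat q=2$. By the signature, $A$ is negative definite on $q^\perp$, while $K$ is negative definite on $\sigma^\perp$ and on $(Kq)^\perp$.

We use the following results, which hold under (H1). The problem
\[
-\Delta v=Ae^v\ \text{ in }\R^2,\qquad\int_{\R^2}e^v=2\pi\sigma
\]
is solvable if $\Lambda(\sigma)=0$ and $\Lambda(\sigma')>0$ for every restriction $\sigma'$ of $\sigma$ to a proper nonempty set of indices. Its solutions are radial about a common point \cite{CSW} and unique up to translation and dilation \cite[Theorem~1.1]{LZ10}. For radial $v$, the bounded solutions of $-\Delta\phi=A(e^v\phi)$ are spanned by
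\[
Z_0=2\one+Y\cdot\nabla v,\qquad Z_1=\partial_1v,\qquad Z_2=\partial_2v
\]
\cite[Theorem~2.1(2)]{LZ13}. The condition on $\sigma'$ holds here. Otherwise $s\sigma'$ would be admissible for some $s\in(0,1]$, against Lemma~\ref{lem:algebra}(b).

Normalize the radial solution by $\max_iv_i(0)=0$. The radial equation gives $\fc\in\R^n$ with
\[
v=\fc-\tfrac1{2\pi}A\log|\cdot|*e^v,\qquad |v^\flat|+|Y||\nabla v^\flat|=O(|Y|^{-\hat q}),\quad v^\flat:=v+m\log|Y|-\fc .
\]
Choose $\psi=(\psi_0,\psi_1,\psi_2)$ in $C_c^\infty(B_1)$, with $\psi_0$ radial and $(\psi_1,\psi_2)$ a radial multiple of $Y$, such that
\[
\Theta_b(\sigma\cdot Z_a)=\delta_{ab},\qquad\text{where }\Theta_b(f):=-\int_{\R^2}f\Delta\psi_b .
\]
This is possible because no $\sigma\cdot Z_a$ is harmonic near $0$. We identify $\R^2\cup\{\infty\}$ with $S^2$. The measure $e^{v_i}dY$ has a density in $L^{1+\epsilon}(S^2)$ for some $\epsilon>0$. As a point has zero capacity, the planar equations for $H^1(S^2)$ functions below hold weakly on $S^2$.

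\begin{lemma}\label{lem:linear}
If $\phi\in H^1(S^2)^n$ and $c\in\R^3$ satisfy $-K\Delta\phi=e^v\phi-\sigma\Delta(c\cdot\psi)$ and $\Theta(\sigma\cdot\phi)=0$, then $\phi=0$ and $c=0$.
\end{lemma}

\begin{proof}
Testing with $Z_a$ gives $c_a=0$. Elliptic regularity on $S^2$ shows that $\phi$ is bounded. It is thus a combination of the $Z_a$, and the constraint makes it zero.
\end{proof}

\subsection{Balanced configurations and the leading coefficient}

Let $y_p$ be isothermal coordinates centered at $p$, with $g=e^{\varphi_p(y)}|dy|^2$, $\varphi_p(0)=0$ and $\nabla\varphi_p(0)=0$. We take them in the projective atlas given by uniformization. They are then unique up to rotation and locally smooth in $p$. For $p=(p_1,\dots,p_N)$ with distinct entries, define near $p_t$
\[
\widetilde G_t=\sum_{t'}G(\cdot,p_{t'})+\frac1{2\pi}\log|y_{p_t}|,\qquad
\hh_{i,t}+\kappa_{i,t}(y)=\log h_i+2\pi m_i\widetilde G_t+\varphi_{p_t},
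\]
where $\hh_{i,t}$ is constant and $\kappa_{i,t}(0)=0$. Write $\hh_t=(\hh_{i,t})_i$ and $\bar\hh=N^{-1}\sum_t\hh_t$. The reduced functional and its gradient are
\[
\cF(p)=\sum_{i,t}\rho_i^*\big[\log h_i(p_t)+\pi m_i\widetilde G_t(p_t)\big],\qquad
\nabla_{p_t}\cF=\sum_i\rho_i^*\nabla\kappa_{i,t}(0).
\]
With $\log h_\sigma=(\sigma\cdot\log h)/(\one\cdot\sigma)$, resonance gives
\begin{equation}\label{eq:scalarF}
\cF=(\one\cdot\rho^*)f_{h_\sigma},\qquad f_{h_\sigma}(p):=\sum_t\big[\log h_\sigma(p_t)+4\pi\widetilde G_t(p_t)\big].
\end{equation}
The level attached to $p$ is $c_\infty(p)=C(v,N)-\cF(p)/N$, where
\begin{equation}\label{eq:level}
C(v,N)=\frac N2\int_{\R^2}e^v\cdot v+\pi N\sigma\cdot\fc-\rho^*\cdot\log\rho^* .
\end{equation}

The set $\Crit\cF$ is compact, locally uniformly in $h$ (compare \cite{AFHZI}). Indeed, if exactly $k\ge2$ centers converge to one point, the derivative of $f_{h_\sigma}$ along the dilation of this cluster tends to $-2k(k-1)$. Fix an open, relatively compact, $\mathcal S_N$-invariant neighborhood $\cX$ of $\Crit\cF$. Fix $r>0$ so that for $p\in\overline\cX$ the closed disks $\{|y_{p_t}|\le2r\}$ are disjoint and have total area below $1/2$. Put $D_t=\{|y_{p_t}|<r\}$ and $M'=M\setminus\bigcup_tD_t$. Let $\chi_t$ be a radial cutoff equal to one on $D_t$ and supported in the doubled disk.

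Define the relative log-scales and the imbalance by
\begin{equation}\label{eq:imbalance}
\delta_t^*(p)=-\frac{q^TK(\hh_t-\bar\hh)}{q^TKq},\qquad \bb_t(p)=\hh_t-\bar\hh+q\,\delta_t^*(p)\in(Kq)^\perp .
\end{equation}
The configuration $p$ is \emph{balanced} if $\bb(p)=0$. Equivalently, $\hh_t+q\delta_t$ is independent of $t$ for some $\delta$ of sum zero, and then $\delta=\delta^*(p)$. Let
\[
F_i=e^{\fc_i-\bar\hh_i}h_i\exp\Big(2\pi m_i\sum_tG(\cdot,p_t)\Big).
\]
For balanced $p$ we have $F_i\,dV_g=e^{\fc_i-q_i\delta_t^*}|y|^{-m_i}e^{\kappa_{i,t}}dy$ on $D_t$, and we set
\[
\cL(p)=\begin{cases}
\dfrac{\hat q}{\pi N}\displaystyle\sum_{i:\,q_i=\hat q}\operatorname{p.f.}\int_MF_i\,dV_g,&\hat q<2,\\[3mm]
\dfrac1N\displaystyle\sum_{i,t}e^{\fc_i-2\delta_t^*}\Delta e^{\kappa_{i,t}}(0),&\hat q=2 .
\end{cases}
\]
The finite part is obtained by deleting the disks $|y_{p_t}|<\epsilon$ and discarding the multiple of $\epsilon^{-\hat q}$. These definitions agree with those of \cite{AFHZII}. The function $\cL$ is continuous on the balanced set. Hence $\Kz$ is compact and $\Km$ is $\sigma$-compact.

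For $\ell\in\R^N$ put $L=N^{-1}\sum_t\ell_t$, $\delta_t=\ell_t-L$ and $\lambda_t=e^{\ell_t}$. Near $p_t$ we write $Y=\lambda_ty_{p_t}$ and $V_{i,t}(y)=\lambda_t^2e^{v_i(Y)}$. Let $\Psi=e^{-\hat qL}$ if $\hat q<2$, and $\Psi=Le^{-2L}$ if $\hat q=2$. Fix
\[
\theta=\min\{1,3\hat q/4\},\qquad\theta<\theta'<\hat q .
\]
Then $e^{-2\theta L}=o(\Psi)$. For bounded $\delta$ we also have $\int_{B_r}V_{i,t}|y|^2dy=O(\Psi)$.

The coefficient $\cL$ enters through two radial integrals.

\begin{lemma}\label{lem:tails}
Let $L\to\infty$, $p\to p^*\in\overline\cX$ and $\delta\to\delta^*(p^*)$, with $p^*$ balanced. Let $\tilde\kappa_{i,t}(0)=0$ and $\tilde\kappa_{i,t}-\kappa_{i,t}\to0$ in $C^2(\overline B_r)$. Up to $o(\Psi)$,
\begin{align*}
\sum_{i,t}\Big[\int_{B_r}V_{i,t}e^{\tilde\kappa_{i,t}}-2\pi\sigma_i\Big]+\sum_ie^{-q_iL}\int_{M'}F_i&=\frac{\pi N}{\hat q}\cL(p^*)\Psi,\\
\sum_{i,t}\Big[r\!\int_{\partial B_r}\!V_{i,t}e^{\tilde\kappa_{i,t}}-\int_{B_r}\!V_{i,t}\,y\cdot\nabla e^{\tilde\kappa_{i,t}}\Big]-\sum_iq_ie^{-q_iL}\int_{M'}F_i&=-\pi N\cL(p^*)\Psi .
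\end{align*}
\end{lemma}

\begin{proof}
The circular means of $e^{\tilde\kappa}-1$ and of $y\cdot\nabla e^{\tilde\kappa}$ are $\frac14\Delta e^{\tilde\kappa}(0)|y|^2$ and $\frac12\Delta e^{\tilde\kappa}(0)|y|^2$, up to a uniform $o(|y|^2)$. If $\hat q=2$, then $\int_{B_r}V_{i,t}|y|^2=(2\pi e^{\fc_i-2\delta_t}+o(1))\Psi$, and regions away from the centers contribute $O(e^{-2L})$. This gives both formulas.

If $\hat q<2$, the components with $q_i>\hat q$ contribute $o(\Psi)$. For the others, $\Psi^{-1}V_{i,t}$ tends to $e^{\fc_i-\hat q\delta_t^*}|y|^{-m_i}$ and is bounded by $C|y|^{-m_i}$. We take circular means and use dominated convergence. After division by $\Psi$, the first bracket tends to $\operatorname{p.f.}\int_{D_t}F_i$. The second tends to $-\hat q$ times this number, because
$\operatorname{div}(y|y|^{-m_i}e^\kappa)=|y|^{-m_i}(y\cdot\nabla e^\kappa-\hat qe^\kappa)$.
\end{proof}

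\subsection{Projected bubbles and their energy}

Define
\[
\widetilde U=2\pi m\sum_tG(\cdot,p_t)+\sum_t\chi_tv^\flat(\lambda_ty_{p_t}),\qquad U=U_{p,\ell}=\widetilde U-\int_M\widetilde U,\qquad\nu=\rho^*-K\Delta_gU .
\]
In this subsection $p\in\overline\cX$, $\delta$ is bounded and $L\to\infty$. We have $KU=\cG\nu$, with $\nu\,dV_g=e^vdY$ on $D_t$ and $\nu=O(e^{-\hat qL})$ on $M'$. So $U$ differs by $O(e^{-\hat qL})$ from the projected bubble of \cite{AFHZII}. It is smooth in $(p,\ell)$, with $\|\partial_pU\|\le Ce^L$ and $\|\partial_\ell U\|\le C$.

For a density $f$ on $M$, let $\hat f_t(Y)\,dY$ be the restriction of $f\,dV_g$ to $D_t$, extended by zero to $\R^2$. Suppose that $|\hat f_t|\le C(1+|Y|)^{-2-\theta}$, that $\hat f_t\to f_t^\infty$ almost everywhere, and that $f\to0$ uniformly on $M'$. With $M_t=\int\hat f_t$, splitting the Green function gives
\begin{equation}\label{eq:dirichlet}
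\|\cG f\|^2=\sum_t\frac{\ell_tM_t^2}{2\pi}+\sum_{t,t'}M_tM_{t'}G_{tt'}-\frac1{2\pi}\sum_t\iint\log|Y-Y'|f_t^\infty(Y)f_t^\infty(Y')+o(1).
\end{equation}
Here $G_{tt'}=G(p_t,p_{t'})$ for $t\neq t'$, and $G_{tt}$ is the Robin function at $p_t$. Since $\sigma\cdot U=\cG(m\cdot\nu)$, there is a smooth symmetric function $T$ with
\begin{equation}\label{eq:normU}
\|\sigma\cdot U\|^2=2\pi N\fs^2\big(L+T(p)\big)+o(1).
\end{equation}

For $\phi\in\oH$ let $\bar\phi_t$ be its mean over $\{|Y|<1\}$. If $\|\phi\|\le1$ and $\epsilon>0$, then
\begin{equation}\label{eq:MT}
|\bar\phi_t|\le C\sqrt L,\qquad\int_{|Y|<r\lambda_t}(1+|Y|)^{-2-\epsilon}\exp\big(C_\epsilon^{-1}(\phi-\bar\phi_t)^2\big)\,dY\le C_\epsilon .
\end{equation}
As in \cite[Lemma~3.1]{AFHZII}, the mean of $\phi-\bar\phi_t$ on the $j$th dyadic annulus is $O(\sqrt{1+j})$ by Cauchy--Schwarz. One then applies the Moser--Trudinger inequality on each annulus and sums.

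The next lemma describes $J$ near $U$. For $C^4$ weights, the expansion in (c) is in \cite{AFHZII}.

\begin{lemma}\label{lem:energy}
Let $u=U+w\in\cH$ and $\mu=\mu(u)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\displaystyle J(u)=c_\infty(p)+\frac12\la Kw,w\ra-\sum_{i,t}\int_{D_t}\nu_i\log\frac{\nu_i}{\mu_i}\,dV_g+o(1+\|w\|^2)$.
\item Let $\|w\|\le1$. Then $\hat\mu_t=\exp(v+\kappa_t+w-\bar w_t+k_t)$ on $B_{r\lambda_t}$, with constant vectors $k_t\le C$ such that $k_t-k_{t'}=\bar w_t-\bar w_{t'}+O(1)$. Moreover
\[
\|\mu\|_{L^2(M')}\le e^{-\hat qL/2},\qquad\|\nabla J(u)\|\le C\sqrt L,\qquad\|D^2J(u)\|\le CL .
\]
If $\|w\|+\|\mu-\nu\|_{L^1}\to0$, then $J(u)-c_\infty(p)\to0$.
\item Uniformly for balanced $p\in\overline\cX$ and $\delta=\delta^*(p)$,
\[
J(U)=c_\infty(p)-\frac{\pi N}{\hat q}\cL(p)\Psi+o(\Psi),\qquad\|\nabla J(U)\|\le C\sqrt L\,e^{-\theta L}.
\]
\end{enumerate}
\end{lemma}

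\begin{proof}
Let $\phi_t=\chi_tv^\flat$, and let $\nu_t=2\pi\sigma\delta_{p_t}-K\Delta_g\phi_t$ be the part of $\nu$ in the $t$th doubled disk. There $\widetilde U=2\pi m\widetilde G_t+\phi_t-m\log|y|$ and $\Delta_g\widetilde G_t=N$. Hence
\begin{align*}
2\pi\int(m\cdot\nu_t)\widetilde G_t&=4\pi^2\fs\,\widetilde G_t(p_t)-\int_M\rho^*\cdot\phi_t,\\
\int\nu_t\cdot(\phi_t-m\log|y|)&=2\pi\fs\ell_t+\int_{\R^2}e^v\cdot(v-\fc)+O(e^{-2\hat qL}).
\end{align*}
For the second line, note that $\nu_t\,dV_g-e^vdY=K\Delta((1-\chi_t)v^\flat)\,dY$ annihilates $1$ and $\log|Y|$. These formulas compute $\la KU,U\ra=\int\nu\cdot U$. In $J$, the integrals of $\rho^*\cdot\phi_t$ cancel against the mean of $\widetilde U$. Since $\rho^*\cdot q=\pi N\fs$, we obtain
\begin{equation}\label{eq:exactJ}
J(u)=c_\infty(p)+\frac12\la Kw,w\ra+\int_M\nu\cdot w-\sum_i\rho_i^*\log\frac{I_i}{\rho_i^*}+O(e^{-2\hat qL}),
\end{equation}
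where $I_i=e^{\fc_i-\bar\hh_i-q_iL}\int_Mh_ie^{\widetilde U_i+w_i}dV_g$. The measure $(I_i/\rho_i^*)\mu_i\,dV_g$ equals
\begin{equation}\label{eq:density}
e^{\hh_{i,t}-\bar\hh_i+q_i\delta_t}V_{i,t}e^{\kappa_{i,t}+w_i}dy\ \text{ on }D_t,\qquad(1+o(1))e^{-q_iL}F_ie^{w_i}dV_g\ \text{ on }M'.
\end{equation}
Insert this into $\log(\nu_i/\mu_i)$. The numbers $\hh_{i,t}-\bar\hh_i+q_i\delta_t$ are bounded and sum to zero over $t$. Also $|\log I_i|\le C(L+\|w\|^2)$ by the Jensen and Moser--Trudinger inequalities. This gives (a).

For $\|w\|\le1$, the integrals of $e^{v+\kappa_t+w-\bar w_t}$ are bounded above and below by \eqref{eq:MT}. In particular $I_i\ge e^{-C\sqrt L}$. The claims on $\mu$ follow from \eqref{eq:density}. With \eqref{eq:MT} they give $\int\mu_i\phi^2\le CL\|\phi\|^2$, and hence the bounds on $\nabla J$ and $D^2J$. Under the last hypothesis of (b) we have $k_t\to0$, so the integrals in (a) tend to zero.

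In (c), $I_i=\rho_i^*+O(\Psi)$, and Lemma~\ref{lem:tails} evaluates $\sum_i(I_i-\rho_i^*)$ in \eqref{eq:exactJ}. Furthermore $|\hat\mu_t-\hat\nu_t|\le Ce^{-\theta L}(1+|Y|)^{\theta-2-\hat q}$. Apply \eqref{eq:MT} to $\nabla J(U)=\cG(\nu-\mu)$.
\end{proof}

\subsection{Centers and scales}

For $z\in\oH$ put $z^{[t]}(Y)=z(y_{p_t}^{-1}(Y/\lambda_t))$, and let $\psi_{t,a}=\psi_a(\lambda_ty_{p_t})$. We say that $z$ is \emph{centered} at $(p,\ell)$ if $\Theta(z^{[t]}-\sigma\cdot v)=0$ for all $t$. This prescribes the $3N$ numbers $\la z,\psi_{t,a}\ra$ and is invariant under rotations of the charts.

\begin{lemma}\label{lem:center}
\textup{(a)} Suppose that $\ell_t\to\infty$ and $\nabla z^{[t]}\to\nabla(\sigma\cdot v)$ in $L^2_{\rm loc}$ for all $t$. Then $z$ is centered after changing $\ell_t$ by $o(1)$ and $p_t$ by $o(\lambda_t^{-1})$.

\textup{(b)} Fix a bound for $\delta$, and let $\epsilon_0$ be small. Up to order, $z$ is centered at no more than one $(p,\ell)$ with $p\in\overline\cX$, $L$ large and $\|z-\sigma\cdot U_{p,\ell}\|\le\epsilon_0$. Locally $z\mapsto(p,\ell)$ is a smooth submersion, and its differential has kernel $\{\psi_{t,a}\}^\perp$.
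\end{lemma}

\begin{proof}
Change $\ell_t$ by $l$ and $p_t$ by $Y_0/\lambda_t$, and transfer the change of variables to $\psi$. Under the hypothesis of (a), the centering map converges in $C^1$ near the origin to
\[
(l,Y_0)\mapsto\Theta\big(\sigma\cdot v(Y_0+e^{-l}\,\cdot\,)-\sigma\cdot v\big).
\]
Its derivative at the origin is $\operatorname{diag}(-1,1,1)$. This gives (a), together with local uniqueness and smoothness.

If (b) failed as $\epsilon_0\to0$ and $L\to\infty$, we would have two choices with $\|\sigma\cdot U_{p,\ell}-\sigma\cdot U_{p',\ell'}\|\to0$. Take Laplacians and rescale at $(p_t,\ell_t)$. As the $p'_{t'}$ are separated, a single translate and dilate of $m\cdot e^v$ must converge to $m\cdot e^v$. So, after relabeling, $\lambda_td_g(p_t,p_t')+|\ell_t-\ell_t'|\to0$. Local uniqueness then applies.
\end{proof}

\section{Concentration and mass balance}\label{sec:blowup}

\subsection{Equal masses at the blow-up points}

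The following lemma extends the concentration theorem of \cite{LZ11} from (H1)--(H2) to \ref{H}. Its proof uses the standard symmetrization of the Green kernel; see \cite{OS,AFHZII}.

\begin{lemma}\label{lem:conc}
Let symmetric matrices $A^k$ converge to a matrix $A$ satisfying \ref{H}. Let $\rho^k\to\rho^*\in(0,\infty)^n$ and $h^k\to h>0$ in $C^2$. Suppose that $u^k$ solves \eqref{eq:system} with these data and $\|u^k\|\to\infty$. Then $\rho^*\in\Gamma_N$ for some $N$. Along a subsequence there are $p\to p^*\in\Crit\cF$ and $\ell$, with $L\to\infty$ and $\ell_t/L\to1$, such that the densities $\mu$ of $u^k$ satisfy
\[
\mu\rightharpoonup2\pi\sigma\sum_t\delta_{p_t^*},\qquad\log\hat\mu_t\to v\ \text{ in }C^1_{\rm loc}(\R^2).
\]
\end{lemma}

\begin{proof}
Let $\mu\rightharpoonup\mu^\infty$. Suppose that all entries of $A\mu^\infty(\{x\})$ are below $4\pi$. The Brezis--Merle inequality \cite[Theorem~1]{BM} then bounds $e^u$ in $L^{1+\epsilon}$ near $x$. As $H_i$ is bounded below, $u$ is bounded in $C^1$ near $x$. The remaining points $p_1^*,\dots,p_N^*$ form a nonempty finite set. Put $a_t=\mu^\infty(\{p_t^*\})/2\pi\neq0$.

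For a smooth vector field $X$, the identities $\int\operatorname{div}(\mu_iX)=0$ give
\begin{equation}\label{eq:sym}
\sum_i\int(\operatorname{div}X+X\log h_i^k)\mu_i+\frac12\sum_{i,j}a^k_{ij}\iint(X_x+X_{x'})G(x,x')\mu_i(x)\mu_j(x')=0 .
\end{equation}
Take for $X$ the dilation $y\cdot\nabla$ at $p_t^*$, cut off at radius $\epsilon$. The kernel is bounded uniformly in $\epsilon$, and it is continuous almost everywhere for the limiting product measures. Passing to the limit and then letting $\epsilon\to0$ gives $\Lambda(a_t)=0$. By Lemma~\ref{lem:algebra}(a), no component of $\exp(A\cG\mu^\infty)$ is integrable. Fatou's lemma yields $H_i\to\infty$. Thus $\mu\to0$ locally uniformly off the $p_t^*$, and $\rho^*=2\pi\sum_ta_t$.

Let $\lambda_t^2$ be the maximum of $\max_i\mu_i$ near $p_t^*$, attained at $p_t$. Then $\hat\mu_t$ is bounded, and locally uniformly
\[
\nabla\log\hat\mu_t(Y)=-\frac1{2\pi}A\int\frac{Y-Y'}{|Y-Y'|^2}\hat\mu_t(Y')\,dY'+o(1).
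\]
So $\hat\mu_t$ converges in $C^1_{\rm loc}$ to a nonzero limit, each component of which is positive or identically zero. Let $2\pi a_t'\le2\pi a_t$ be its mass. The planar version of \eqref{eq:sym}, with dilations cut off at large radii, gives $\Lambda(a_t')=0$. By Lemma~\ref{lem:algebra}(b), $a_t'=a_t$.

No mass is lost in the rescaling, so Green's formula gives $u(p_t)=(Aa_t+o(1))\ell_t$. Therefore $\log H_i\ge(q_i(a_t)+o(1))\ell_t$, with equality when the $i$th entry of $a_t$ is positive. Pairing with $a_t$, we get
\begin{equation}\label{eq:compare}
(a_t\cdot q(a_t)+o(1))\ell_t\ge(a_t\cdot q(a_{t'})+o(1))\ell_{t'} .
\end{equation}
Multiply this by the same inequality with $t,t'$ exchanged. With $x=a_t^TAa_{t'}>0$ and $n_t=\one\cdot a_t$, the result is $4n_tn_{t'}\ge(x-2n_t)(x-2n_{t'})$. Thus
\[
(a_t-a_{t'})^TA(a_t-a_{t'})=4n_t+4n_{t'}-2x\ge0,
\]
and $a_t=a_{t'}$ by Lemma~\ref{lem:algebra}(b). Hence $a_t=\rho^*/2\pi N$ and $\rho^*\in\Gamma_N$, while \eqref{eq:compare} gives $\ell_t/L\to1$. Each rescaled limit is an entire solution of mass $2\pi\sigma$. It equals $v$ after adjusting $p_t$ and $\ell_t$. Finally, \eqref{eq:sym} with $X$ constant in the chart near $p_t^*$ gives $\nabla_{p_t}\cF(p^*)=0$.
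\end{proof}

\subsection{Bubbling sequences with multipliers}

Let $A'$ be either $A$ or $mm^T/\fs$, and put $A_\tau=A-\tau A'$. In both cases $A_\tau\sigma=(1-\tau)m$. The first choice corresponds to $\rho=(1-\tau)\rho^*$ and serves for the degree. The second serves for the flow.

\begin{definition}\label{def:bubbling}
A \emph{bubbling sequence} consists of solutions $u\in\cH$ of
\[
u=A_\tau\cG\mu(u)+\zeta,\qquad\zeta=m\sum_{t,a}c_{t,a}\psi_{t,a},
\]
with $\tau\to0$, $c\to0$, $p\to p^*\in\overline\cX$, $L\to\infty$ and $\ell_t/L\to1$, such that $\sigma\cdot u$ is centered at $(p,\ell)$ and $\hat\mu_t\to e^v$ in $L^1_{\rm loc}$.
\end{definition}

By Lemmas~\ref{lem:conc} and~\ref{lem:center}, unbounded solutions with $c=0$ and $\tau\to0$ give bubbling sequences. For a bubbling sequence put
\[
d_t=\frac1{2\pi}\int_{D_t}\mu-\sigma,\qquad d=\max_t|d_t|,\qquad\eta=\max_t\lambda_t^{-\theta},\qquad\fe=d+|\tau|+\eta .
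\]
The total mass is $2\pi N\sigma$, so $\hat\mu_t\to e^v$ in $L^1(\R^2)$ and $\fe\to0$. Also $L^2\eta\to0$. Let $X_t^0=\chi_t\,y\cdot\nabla$ and $X_t^a=\chi_t\partial_{y_a}$ for $a=1,2$. Define
\[
\alpha_t=\la A_\tau^{-1}\zeta,X_t^0u\ra,\qquad\beta'_{t,a}=\la A_\tau^{-1}\zeta,X_t^au\ra .
\]

We first compare each bubble with $v$ and with its own reflection.

\begin{lemma}\label{lem:profile}
Along a bubbling sequence, $|\hat\mu_t|\le C(1+|Y|)^{-2-\theta'}$, and $\mu=O(\eta)$ on $M'$. On $B_{r\lambda_t}$ we have $\log\hat\mu_t=\ww_t(Y)+\tilde\kappa_t(y)+\kappa_t'(y)$, where $\tilde\kappa_t(0)=\kappa'_t(0)=0$ and
\begin{gather}
\|\tilde\kappa_t-\kappa_t\|_{C^2}\le C\fe,\qquad\|\kappa_t'\|_{C^1}\le C\eta,\notag\\
|\ww_t-v|\le C\fe\log(2+|Y|),\qquad|\ww_t(Y)-\ww_t(-Y)|\le C\eta\log(2+|Y|).\label{eq:stability}
\end{gather}
With $H=(H_i)_i$, the scales satisfy
\begin{equation}\label{eq:matching}
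\ell_t(q-\tau m+A_\tau d_t)+\hh_t=\log(H/\rho^*)+\fc+O(\fe).
\end{equation}
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:conc}, $u$ is bounded in $C^1$ outside the disks of radius $r/2$. There $\mu_i$ is comparable to its values on $\partial D_t$. On $B_{r\lambda_t}$, Green's formula gives
\[
\log\hat\mu_t(Y)=k+\frac1{2\pi}A_\tau\int\log\frac{1+|Y'|}{|Y-Y'|}\,\hat\mu_t(Y')\,dY'+O(1).
\]
The constant vector $k$ is bounded above, by Jensen's inequality on $B_1$. The Brezis--Merle inequality and the $L^1$ convergence then bound $\hat\mu_t$ on compact sets. Choose $R>1$ so that the mass in $|Y'|>R$ is small, and let $|Y|\ge2R$. The kernel is $-\log|Y|+O(1)$ for $|Y'|\le R$. For all $Y'$ its modulus is at most $\log(4|Y|)+\log_+(|Y|/|Y-Y'|)$. Hence
\[
|\hat\mu_t(Y)|\le C_R|Y|^{-2-\theta'}e^{C\mathcal I(Y)},\qquad\mathcal I(Y)=\int_{|Y'-Y|<|Y|/2}\log\frac{|Y|}{|Y-Y'|}\,|\hat\mu_t(Y')|\,dY',
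\]
with $C$ independent of $R$. The mass involved is small, so Jensen's inequality bounds the mean of $e^{2C\mathcal I}$ on dyadic annuli. The resulting $L^2$ estimate for $\hat\mu_t$ and Cauchy--Schwarz show that $\mathcal I$ is bounded. This proves the first two claims.

Now split the Green function again and put, on all of $\R^2$,
\[
\ww_t=k_t-\tfrac1{2\pi}A_\tau\log|\cdot|*\hat\mu_t+m\,(c_t\cdot\psi).
\]
Let $\kappa_t'$ collect the potential of $\mu|_{M'}$. Let $\tilde\kappa_t$ collect $\log h$, $\varphi_{p_t}$ and the smooth kernels integrated over the disks. Their values at $0$ go into the constant $k_t$. Since $\int_{D_t}|y|\mu=O(\eta)$, the bounds on $\tilde\kappa_t$ and $\kappa_t'$ follow, and
\begin{equation}\label{eq:kt}
k_t=\ell_t\big(A_\tau(\sigma+d_t)-2\one\big)+\hh_t-\log(H/\rho^*)+O(\fe).
\end{equation}

Let $C_{\log}$ be the space of continuous maps $\R^2\to\R^n$ with the norm $\sup|\ww|/\log(2+|Y|)$. Dominated convergence gives $k_t\to\fc$ and $\ww_t\to v$ in $C_{\log}$. Near $(v,\fc,0)\in C_{\log}\times\R^n\times\R^3$ consider the $C^1$ map
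\[
\mathscr F_\tau(\ww,k,c)=\Big(\ww-k+\tfrac1{2\pi}A_\tau\log|\cdot|*e^{\ww}-m\,(c\cdot\psi),\ \ \tfrac1{2\pi}\!\int e^{\ww}-\sigma,\ \ \Theta(\sigma\cdot(\ww-v))\Big).
\]
The derivative of $\mathscr F_0$ at $(v,\fc,0)$ is a compact perturbation of the identity. If $(\phi,k,c)$ is in its kernel, then $\int e^v\phi=0$, so $\phi$ is bounded and has finite Dirichlet energy. By Lemma~\ref{lem:linear} the kernel is trivial. Hence $\mathscr F_\tau$ is uniformly bi-Lipschitz on a fixed neighborhood for small $\tau$.

On $\R^2$ we have $|\hat\mu_t-e^{\ww_t}|\le C\eta|Y|^\theta|e^{\ww_t}|$. The centering condition gives $\Theta(\sigma\cdot(\ww_t-v))=O(\lambda_t^{-1})$. Therefore
\[
\mathscr F_\tau(\ww_t,k_t,c_t)=(0,d_t,0)+O(\eta).
\]
The same holds for $\ww_t(-\,\cdot\,)$, with the signs of $c_{t,1}$ and $c_{t,2}$ reversed. Also $\mathscr F_\tau(v,\fc,0)=O(\tau)$. This proves \eqref{eq:stability} and $k_t=\fc+O(\fe)$. Then \eqref{eq:kt} gives \eqref{eq:matching}.
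\end{proof}

The Pohozaev identities express the multipliers in terms of the local masses.

\begin{lemma}\label{lem:poho}
Along a bubbling sequence,
\begin{gather}
-2q\cdot d_t-d_t^TAd_t+(\fs+o(1))\tau=\pi^{-1}(\alpha_t+P_t)+O(\eta^2),\label{eq:poho}\\
\beta_t'=N^{-1}\nabla_{p_t}\cF(p)+O(\fe).\label{eq:translation}
\end{gather}
Here, with $\mu$ written as a density in $y$,
\[
P_t=\sum_i\Big[r\int_{\partial B_r}\mu_i-\int_{B_r}\mu_i\,y\cdot\nabla\tilde\kappa_{i,t}\Big]=O(\eta).
\]
\end{lemma}

\begin{proof}
Each field $X=X_t^a$ is conformal near the support of $\zeta$, so it is skew-symmetric there for the Dirichlet product. Thus
\[
\la A_\tau^{-1}\zeta,Xu\ra=-\la X\zeta,\cG\mu+A_\tau^{-1}\zeta\ra=-\int_M(\mu-\rho^*)\cdot X\zeta\,dV_g .
\]
The term with $\rho^*$ is $O(\eta^2)$ for the dilation and $O(\eta)$ for the translations. Integrate $\operatorname{div}(\mu_iX)$ over $B_r$, insert the decomposition of Lemma~\ref{lem:profile}, sum over $i$, and symmetrize the logarithmic kernel. For the dilation, with $a=\sigma+d_t$, this gives
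\[
\pi(4\,\one\cdot a-a^TA_\tau a)=\alpha_t+P_t+O(\eta^2),
\]
which is \eqref{eq:poho}. For the translations the logarithmic term vanishes and the boundary term is $O(\eta)$. What remains is \eqref{eq:translation}.
\end{proof}

\subsection{The sign of the parameter defect}

When the scale multipliers vanish, unequal local masses can only decrease $\tau$. This one-sided information needs no nondegeneracy.

\begin{proposition}\label{prop:sign}
Consider a bubbling sequence with $\alpha=0$. Then $\delta\to\delta^*(p^*)$, $d=O(L^{-1})$ and $\tau=O(L^{-2})$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p^*$ is not balanced, then $N\fs L^2\tau\to\sum_t\bb_t(p^*)^TK\bb_t(p^*)<0$.
\item If $\tau\ge0$, then $p^*$ is balanced and $\cL(p^*)\le0$.
\item If $c=0$, $p^*$ is balanced and $|\bb|\le C|\nabla\cF|$ near $p^*$, then $\fs\tau=-\cL(p^*)\Psi+o(\Psi)$.
\end{enumerate}
\end{proposition}

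\begin{proof}
We have $2\pi\sum_td_t=-\int_{M'}\mu=O(\eta)$. Summing \eqref{eq:poho} gives
\begin{equation}\label{eq:variance}
(N\fs+o(1))\tau=\sum_td_t^TAd_t+\frac1\pi\Big[\sum_tP_t-\int_{M'}q\cdot\mu\Big]+O(\eta^2).
\end{equation}
So $\tau=O(d^2+\eta)$, and then $q\cdot d_t=O(d^2+\eta)$ by \eqref{eq:poho}. Subtract from \eqref{eq:matching} its mean over $t$. Since $\delta=o(L)$,
\[
LAd_t+q\big(\delta_t-\delta_t^*(p)\big)+\bb_t(p)=o(Ld)+O(L\eta).
\]
Applying $q^TK$ shows that $\delta-\delta^*(p)=o(Ld)+O(L\eta)$. Therefore
\begin{equation}\label{eq:dbound}
d\le C\big(|\bb(p)|/L+\eta\big),\qquad\delta\to\delta^*(p^*),\qquad LAd_t\to-\bb_t(p^*).
\end{equation}
This proves the first claims. Part (a) follows from \eqref{eq:variance}, as $K$ is negative definite on $(Kq)^\perp$.

Let $p^*$ be balanced. Then $L\fe\to0$, so $\ww_t-v\to0$ uniformly on $B_{r\lambda_t}$. By \eqref{eq:matching} and Green's formula, $\mu_i=(1+o(1))e^{-q_iL}F_i$ on $M'$. We claim that in $P_t$ we may replace $\mu_i$ by $V_{i,t}e^{\tilde\kappa_{i,t}}$ at a cost $o(\Psi)$. This is clear for the boundary term. In the other term, $e^{\kappa'}y\cdot\nabla e^{\tilde\kappa}$ is a linear function of $y$ plus $O(|y|^2)$. The linear function sees only the odd part of $e^{\ww_t}$. By \eqref{eq:stability} its contribution is at most
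\[
C\eta\int_{\R^2}\log(2+|Y|)(1+|Y|)^{-2-\theta'}\lambda_t^{-\theta}|Y|^\theta\,dY=O(\eta^2)=o(\Psi).
\]
In the remainder the replacement costs $o(1)\int V_{i,t}|y|^2=o(\Psi)$. This proves the claim. Lemma~\ref{lem:tails} and \eqref{eq:variance} now give
\begin{equation}\label{eq:sharp}
(\fs+o(1))\tau=\frac1N\sum_td_t^TAd_t-\cL(p^*)\Psi+o(\Psi).
\end{equation}
The form $A$ is negative definite on $q^\perp$ and $q\cdot d_t=O(d^2+\eta)$. Hence $\sum_td_t^TAd_t\le C\eta^2$, which together with (a) proves (b). In (c), \eqref{eq:translation} gives $|\bb(p)|\le C(d+\eta)$. Then $d=O(\eta)$ by \eqref{eq:dbound}, and \eqref{eq:sharp} applies.
\end{proof}

\section{The natural constraint near infinity}\label{sec:reduced}

\subsection{Maximization in the negative directions}

Write $u=mz/\fs+k$ with $z=\sigma\cdot u$ and $k\in\cH^-$. Then $J(u)-\|z\|^2/2\fs$ is concave in $(z,k)$ and uniformly concave in $k$. Let $\nn(z)$ be the unique maximizer of $J$ on $\{\sigma\cdot u=z\}$, and put $\Phi(z)=J(\nn(z))$. Thus $\cN=\nn(\oH)$.

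By the Moser--Trudinger inequality, $J$ is real analytic and $u\mapsto\cG\mu(u)$ is compact. Hence $\nn$ and $\Phi$ are analytic, and $\nn$ is bounded on bounded sets. We have
\begin{equation}\label{eq:Phi}
\nabla J(\nn(z))=\sigma\nabla\Phi(z),\qquad\fs\nabla\Phi(z)=z-\cG\big(m\cdot\mu(\nn(z))\big),\qquad D^2\Phi\le\fs^{-1}.
\end{equation}
In this section $A'=mm^T/\fs$. For small $\gamma$,
\begin{equation}\label{eq:tilt}
\sigma(\nabla\Phi(z)+\gamma z)=A_\tau^{-1}u-\cG\mu(u),\qquad u=\nn(z),\quad\tau=\frac{\gamma\fs}{1+\gamma\fs}.
\end{equation}

\subsection{The neighborhood at infinity and its fibers}

For $z$ centered at $(p,\ell)$ define $\xi\in\R^N$, with mean $\bar\xi$, by
\[
\xi_t=\ell_t-\delta_t^*(p)+T(p)-\frac{\|z\|^2}{2\pi N\fs^2}.
\]
Note that $\xi_t-\bar\xi=\delta_t-\delta_t^*(p)$. Let $\cV$ be the set of $z$ that are centered at some $(p,\ell)$ with
\[
p\in\cX,\qquad\|z\|>R_0,\qquad|\xi|<1,\qquad\|z-\sigma\cdot U_{p,\ell}\|<\epsilon_0,\qquad\Phi(z)>c_\infty(p)-\epsilon_0^2 .
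\]
We choose $\epsilon_0$ small and then $R_0$ large. By Lemma~\ref{lem:center}, $\cV$ is open and carries the smooth functions $(p,\ell)$, up to order. On $\cV$, $\delta$ is bounded and $\|z\|^2\asymp L$.

Write $\nn(z)=U+w$. We have $\la Kw,w\ra\le C\|\sigma\cdot w\|^2-C^{-1}\|w\|^2$. So Lemma~\ref{lem:energy}(a), Pinsker's inequality and the lower bound on $\Phi$ give
\begin{equation}\label{eq:small}
\|w\|+\|\mu-\nu\|_{L^1}\le C\epsilon_0\qquad\text{on }\cV .
\end{equation}

A \emph{fiber} is a level set of $(p,\ell,\|z\|)$ in $\cV$. Since $\la z,\psi_{t,a}\ra=O(1)$, the differentials of these functions are independent. Each fiber is an open part of a round sphere, of radius comparable to $\sqrt L$, in an affine subspace. The slope of $\Phi$ along the fiber is
\[
\fg(z)=\min_{\gamma,c}\Big\|\nabla\Phi(z)+\gamma z-\sum_{t,a}c_{t,a}\psi_{t,a}\Big\| .
\]

A small slope controls the whole remainder, uniformly in the scale.

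\begin{lemma}\label{lem:fiber}
Let $z\in\cV$, $\|z\|\to\infty$ and $\fg(z)\to0$. Then the minimizing multipliers satisfy $\gamma\|z\|\to0$ and $c\to0$, and
\[
\|w\|+\|\mu-\nu\|_{L^1}+\|\nabla\Phi(z)\|+|\Phi(z)-c_\infty(p)|\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Phi},
\begin{equation}\label{eq:fibereq}
Kw+\cG(\nu-\mu)=\sigma\Big(\sum c_{t,a}\psi_{t,a}-\gamma z\Big)+o_\cH(1).
\end{equation}
From $|\xi|<1$ and \eqref{eq:normU} we get $\int(m\cdot\nu)(\sigma\cdot w)=\la\sigma\cdot U,\sigma\cdot w\ra=O(1)$. By \eqref{eq:MT}, this means $\sum_t\sigma\cdot\bar w_t=O(1)$. Hence $\la Kw,U\ra=\int\nu\cdot w=O(1)$. Next, $\nu-\mu$ has integral zero, and $U-mL$ is $O(\log(2+|Y|))$ on the disks and $O(L)$ on $M'$. So $\int(\nu-\mu)\cdot U=O(1)$ by Lemma~\ref{lem:energy}(b). Testing \eqref{eq:fibereq} with $U$ and with $\one\psi_{t,a}$ gives
\[
|\gamma|L\le C(1+|c|)+o(\sqrt L),\qquad|c|\le C(1+|\gamma|).
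\]
Thus $\gamma\|z\|\to0$ and $c$ is bounded.

By \eqref{eq:small}, the constants $k_t$ of Lemma~\ref{lem:energy}(b) are bounded. In particular $\bar w_t-\bar w_{t'}=O(1)$. After rescaling at $p_t$, the functions $w-\bar w_t+k_t$ converge weakly in $H^1_{\rm loc}$ to some $\omega\in H^1(S^2)^n$. By \eqref{eq:MT}, $\hat\mu_t\to e^{v+\omega}$ in $L^1$. With $c_t^\infty=\lim c_t$,
\[
-K\Delta\omega=e^{v+\omega}-e^v-\sigma\Delta(c^\infty_t\cdot\psi),\qquad\Theta(\sigma\cdot\omega)=0 .
\]
By \eqref{eq:small}, $\|\nabla\omega\|_{L^2}+\|e^{v+\omega}-e^v\|_{L^1}\le C\epsilon_0$. So $(\omega,c_t^\infty)$ is small in $H^1(S^2)^n\times\R^3$. The linearization of this system at $(0,0)$ is Fredholm of index zero, and it is injective by Lemma~\ref{lem:linear}. For small $\epsilon_0$ the inverse function theorem gives $\omega=0$ and $c_t^\infty=0$.

Thus $\nabla\Phi(z)\to0$ and $\|\mu-\nu\|_{L^1}\to0$. Testing \eqref{eq:fibereq} with $Aw$ yields
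\[
\|w\|^2=\int_M(\mu-\nu)\cdot A(w-\bar w_1)\,dV_g+o(1).
\]
The integrand is uniformly integrable on the rescaled disks by \eqref{eq:MT}, and its integral over $M'$ is exponentially small. So $w\to0$. Lemma~\ref{lem:energy}(b) gives the limit of the energy.
\end{proof}

\subsection{Constrained critical points}

On $\Sigma_0=\{z\in\cV:\fg(z)=0\}$ there are unique $\gamma,\alpha,\beta$ with
\begin{equation}\label{eq:multipliers}
D\Phi(z)=-\gamma\la z,\cdot\,\ra+\alpha\cdot D\ell+\beta\cdot Dp .
\end{equation}
Define
\begin{gather*}
\Sigma_1=\{z\in\Sigma_0:\alpha=0,\ \gamma\ge0\},\qquad
\cB=\{p\in\overline\cX:\bb(p)=0,\ \cL(p)\le0\},\\
E=\Big\{z\in\oH:\ \nabla\Phi(z)+\gamma z=0\text{ for some }0\le\gamma\le\frac2{1+\|z\|^2}\Big\}.
\end{gather*}
The distance to the empty set is $+\infty$.

The following facts are all that the construction of the field requires.

\begin{proposition}\label{prop:constrained}
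For large $R_0$ there are $R_1>0$ and a continuous positive function $\varrho$ of $\|z\|$, decreasing to zero, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On $\Sigma_0$, $|\xi|\ge\varrho$ implies $\alpha\cdot\xi>0$.
\item On $\Sigma_1$, $\dist(p,\cB)<\varrho$ and $|N\beta+\nabla\cF(p)|<\varrho/4$.
\item $E\cap\{\|z\|\ge R_1\}\subset\cV$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to examine sequences with $\|z\|\to\infty$. Consider first any bubbling sequence with bounded $\delta$, and let $z=\sigma\cdot u$. Subtracting the mean over $t$ from \eqref{eq:matching} gives
\begin{equation}\label{eq:relative}
LA_\tau d_t+q(\xi_t-\bar\xi)+\bb_t(p)=o(1).
\end{equation}
So $Ld=O(1)$. Apply \eqref{eq:dirichlet} to $z=(1-\tau)\cG(m\cdot\mu)+\sigma\cdot\zeta$. Since $\sum_td_t=O(\eta)$, we get $\|z\|^2=2\pi N\fs^2(1-\tau)^2(L+T(p))+o(1)$. That is,
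\begin{equation}\label{eq:common}
\bar\xi=(2+o(1))\tau L+o(1).
\end{equation}

Let $z\in\Sigma_0$. By Lemma~\ref{lem:fiber} and \eqref{eq:tilt}, $u=\nn(z)$ is a bubbling sequence, and $\tau$ has the sign of $\gamma$. Differentiating the centering condition gives
\[
D\ell[X_t^0z]=e_t,\qquad Dp[X_t^0z]=0,\qquad Dp[X_t^az]=-e_{t,a}+o(1)\quad(a=1,2),
\]
where $e_t$ and $e_{t,a}$ are coordinate vectors. Hence the $\alpha$ of \eqref{eq:multipliers} is the $\alpha$ of Section~\ref{sec:blowup}. Combining \eqref{eq:poho}, \eqref{eq:relative} and \eqref{eq:common}, we obtain
\[
\pi^{-1}L\alpha_t=2\,q^TKq\,(\xi_t-\bar\xi)+\tfrac12\fs\,\bar\xi+o(1).
\]
So $L\,\alpha\cdot\xi\ge C^{-1}|\xi|^2-o(1)$, which proves (a). On $\Sigma_1$, Proposition~\ref{prop:sign}(b) gives $p^*\in\cB$, and \eqref{eq:translation} gives $N\beta\to-\nabla\cF(p^*)$. This proves (b).

Let $z\in E$. By \eqref{eq:tilt} and Lemma~\ref{lem:conc}, $u=\nn(z)$ is a bubbling sequence with $c=0$ and $p^*\in\Crit\cF\subset\cX$. Proposition~\ref{prop:sign} and \eqref{eq:common} give $\xi\to0$. By \eqref{eq:dirichlet}, $u-U=A\cG(\mu-\nu)-\tau A'\cG\mu$ tends to zero in $\cH$. Lemma~\ref{lem:energy}(b) then gives $\Phi(z)-c_\infty(p)\to0$. This proves (c).
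\end{proof}

\section{The descending fields and their ends}\label{sec:fields}

\subsection{The field on the natural constraint}

Fix a compact invariant neighborhood $\cX'\subset\cX$ of $\Crit\cF$. Let $\cV'\subset\cV$ be the closed subset of $\oH$ on which
\[
p\in\cX',\quad\|z\|\ge R_0+1,\quad|\xi|\le\tfrac12,\quad\|z-\sigma\cdot U\|\le\tfrac12\epsilon_0,\quad\Phi\ge c_\infty(p)-\tfrac12\epsilon_0^2 .
\]
On $\cV$ put $\mathcal D=\max\{\fg,\ |\xi|,\ \dist(p,\cB),\ |\nabla\cF(p)|\}$. Define the open set
\[
\cU=\{z\in\cV:\mathcal D<\varrho\}\cup\big(\{\|z\|<R_1\}\setminus\cV'\big).
\]
A point of $E\cap\cV$ lies in $\Sigma_1$ and has $\beta=0$. So $\Crit\Phi\subset E\subset\cU$ by Proposition~\ref{prop:constrained}. Fix a closed neighborhood $\cU'\subset\cU$ of $\Crit\Phi$. Let
\[
\widetilde\Phi=\Phi+\log(1+\|z\|^2),\qquad\fg_+=\min_{\gamma\ge0}\|\nabla\Phi+\gamma z\| .
\]
We have $\fg\le\fg_+$ on $\cV$, and we extend $\fg$ by $\fg_+$ outside $\cV$.

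\begin{lemma}\label{lem:field}
On $\oH\setminus\Crit\Phi$ there is a locally Lipschitz unit field $W_0$ with $D\Phi[W_0]<0$ and the following properties.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $-D\Phi[W_0]\ge\frac12\fg\|W_0\|$. On $\cU'$, $W_0$ is a positive multiple of $-\nabla\Phi$.
\item $D\widetilde\Phi[W_0]\le0$ outside $\cU$.
\item On $\cV'\cap\{\fg\ge\varrho\}$, $W_0$ is the direction of steepest descent in the fiber.
\item On $\cV'$, $D|\xi|[W_0]\le0$ where $|\xi|\ge\varrho$, and $Dp[W_0]=0$ where $\dist(p,\cB)\ge\varrho$.
\item On $\cV'\cap\{|\nabla\cF|\ge\varrho\}$, $-D\Phi[W_0]\ge\frac1{2N}|\nabla\cF|\,|Dp[W_0]|$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each point the conditions define a convex cone. By a locally Lipschitz partition of unity and normalization, it suffices to satisfy them near each noncritical $z_0$. If $z_0\in\cU$, take $-\nabla\Phi$ on $\cU$, where (W2)--(W5) are void. In the other cases we use neighborhoods disjoint from $\cU'$.

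Let $z_0\notin\cU\cup\cV'$. If $\fg_+(z_0)>0$, take $-(\nabla\Phi+\gamma z)$ with the minimizing $\gamma=\gamma(z)\ge0$. This field has norm $\fg_+$, decreases $\Phi$ at the rate $\fg_+^2$, and does not increase $\|z\|$. If $\fg_+(z_0)=0$, then $\nabla\Phi(z_0)=-\gamma z_0$ with $\gamma>2/(1+\|z_0\|^2)$, because $z_0\notin E$. In this case $-\nabla\Phi$ strictly decreases $\widetilde\Phi$ near $z_0$.

Let $z_0\in\cV'\setminus\cU$. If $\fg(z_0)>0$, take the steepest descent in the fibers. It preserves $p$, $\ell$, $\|z\|$ and $\xi$. If $z_0\in\Sigma_0$, take a smooth field along which $(\dot p,\dot\ell,\la z,\dot z\ra)$ is constant. We use the first applicable line below, with all quantities evaluated at $z_0$:
\[
(\dot p,\dot\ell,\la z,\dot z\ra)=\begin{cases}
(0,-\xi,0),&|\xi|\ge\varrho,\\
(0,-\alpha,0),&\alpha\neq0,\\
(0,0,-1),&\gamma<0,\\
(-\beta,0,0),&\text{otherwise}.
\end{cases}
\]
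In the last case $z_0\in\Sigma_1\setminus\cU$. Proposition~\ref{prop:constrained}(b) then gives $\dist(p,\cB)<\varrho$, hence $|\nabla\cF|\ge\varrho$ and $N|\beta|>\frac34|\nabla\cF|$. In every case $\Phi$ decreases strictly at $z_0$, by \eqref{eq:multipliers} and Proposition~\ref{prop:constrained}(a). The norm of $z$ does not increase. Since $\fg(z_0)=0$, all the conditions hold near $z_0$ by continuity.
\end{proof}

We use the \L ojasiewicz--Simon inequality \cite{Simon,FM} in the following form. If $\Phi$ is analytic on a Hilbert space and its Hessian at a critical point $z_*$ is Fredholm, then $|\Phi(z)-\Phi(z_*)|^{a}\le C\|\nabla\Phi(z)\|$ near $z_*$, for some $a\in(0,1)$.

\begin{proposition}\label{prop:orbits}
Let $z(s)$ be a maximal forward trajectory of $W_0$ along which $\Phi$ is bounded below. Either $z(s)$ converges to a critical point of $\Phi$, or $\|z(s)\|\to\infty$ and $\nn(z(s))$ satisfies the conclusion of Theorem~\ref{thm:main}\textup{(ii)}.
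\end{proposition}

\begin{proof}
A trajectory of finite length converges, and by maximality its limit is critical. Assume that the length is infinite.

We first show that $\|z(s)\|\to\infty$. Otherwise the trajectory spends infinitely many unit time intervals in a fixed ball. There is then a bounded sequence $z(s_k)$, $s_k\to\infty$, along which $D\Phi[W_0]\to0$. By (W1) and \eqref{eq:Phi},
\[
(1+\fs\gamma)z=\cG(m\cdot\mu)+\fs\sum c_{t,a}\psi_{t,a}+o(1).
\]
Outside $\cV$ we have $\gamma\ge0$ and $c=0$. In $\cV$ the parameters and $c$ are bounded. Pairing with $\sum_t\chi_t$ and using \eqref{eq:small} bounds $|1+\fs\gamma|$ from below there. The right side is precompact, so a subsequence of $z(s_k)$ converges. Its limit is critical, because $W_0$ is continuous and strictly descending elsewhere. Near that point $W_0$ is the normalized negative gradient. The \L ojasiewicz--Simon inequality then gives finite length, a contradiction.

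Thus $\widetilde\Phi(z(s))\to\infty$. By (W2), the trajectory visits $\{\mathcal D<\varrho\}$ at arbitrarily late times. Fix a small $\epsilon>0$. By Lemma~\ref{lem:fiber}, the points of $\cV$ with $\mathcal D\le2\epsilon$ and large norm satisfy
\begin{equation}\label{eq:margin}
p\in\operatorname{int}\cX',\qquad|\xi|\le\tfrac14,\qquad\|z-\sigma\cdot U\|\le\tfrac14\epsilon_0,\qquad|\Phi-c_\infty(p)|\le\tfrac14\epsilon_0^2 .
\end{equation}
So they are interior to $\cV'$. Start at a visit so late that $\varrho<\epsilon$ afterwards and the remaining energy drop is below $\epsilon_0^2/8$. Suppose that $\mathcal D$ reaches $2\epsilon$, for the first time at $s'$.

By (W4), $|\xi|$ and $\dist(p,\cB)$ are at most $\epsilon$ up to $s'$. If $|\nabla\cF|=2\epsilon$ at $s'$, then $p$ has covered a distance at least $\epsilon/C$ in $\{|\nabla\cF|\ge\epsilon\}$. By (W5), the energy has dropped by at least $\epsilon^2/C$.

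Suppose instead that $\fg=2\epsilon$ at $s'$. As long as $\fg\ge\epsilon$ and $z\in\cV'$, the trajectory follows the steepest descent in one fiber, by (W3). The Hessian of $\Phi$ on this sphere is $D^2\Phi+\gamma$, where $\gamma$ is the minimizing multiplier. By Lemma~\ref{lem:energy}(b), $|\gamma|\le C\|\nabla\Phi\|/\|z\|\le C$. By \eqref{eq:Phi}, the Hessian is therefore bounded above independently of $L$, and
\[
\frac d{ds}\fg=-(D^2\Phi+\gamma)[W_0,W_0]\ge-C .
\]
In view of \eqref{eq:margin}, the trajectory stays in $\cV'\cap\{\fg\ge\epsilon\}$ for a time $\epsilon/C$. The energy again drops by at least $\epsilon^2/C$.

Both alternatives are impossible if the visit is late enough. Hence the trajectory eventually stays in $\cV$, and $\mathcal D\to0$. Label the centers continuously along it. Their limit set is compact, connected and contained in $\cB\cap\Crit\cF=\Kz$. The remaining assertions follow from $\xi\to0$ and Lemma~\ref{lem:fiber}.
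\end{proof}

\subsection{Tubes along the negative rays}

From now on write $u=\nn(z)+k$ with $k\in\cH^-$, and put $Q(z,k)=\Phi(z)-J(u)$. Uniform concavity gives
\[
DQ(z,0)=0,\qquad D_kQ[k]\ge Q\ge C^{-1}\|k\|^2 .
\]
Thus $(z,\vartheta,j)=(z,k/\|k\|,J(u))$ are smooth coordinates on $\cH\setminus\cN$, with range $\{j<\Phi(z)\}$. We use the direction $\vartheta$ as a label that selects a configuration.

\begin{lemma}\label{lem:tubes}
Let $S\subset\Km$ be $\sigma$-compact, and let $S_0\subset S$ be at most countable. There are a closed set $\mathcal T\subset\cH$ disjoint from $\cN$ and a locally Lipschitz field $W_1$ on $\cH\setminus\cN$, with $DJ[W_1]<0$, such that $(\dot z,\dot k)=(0,k)$ outside $\mathcal T$. Each maximal forward trajectory with energy bounded below satisfies the conclusion of Theorem~\ref{thm:main}\textup{(ii)}, with $\Omega$ a point of $S$. Property \textup{(iii)} holds for all $p^*\in S$.
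\end{lemma}

\begin{proof}
Write $S$ as a countable union of compact sets $S_l$, each in a coordinate ball of $\cX$. Include the singletons of $S_0$ among them. Choose orthonormal vectors $\vartheta_l\in\cH^-$. On the cap $\{\|\vartheta-\vartheta_l\|<1/2\}$ of the unit sphere, choose a smooth Lipschitz map $\pi_l$ into the $l$th coordinate ball that sends
\[
E_l=\{\vartheta:\|\vartheta-\vartheta_l\|\le1/4,\ \pi_l(\vartheta)\in S_l\}
\]
onto $S_l$. Take $\pi_l$ constant if $S_l$ is a point. On this cap put $p=\pi_l(\vartheta)$. For $j>c_\infty(p)$ define $L$ and $\mathsf z$ by
\[
j=c_\infty(p)+e^{-3L},\qquad\mathsf z(\vartheta,j)=\sigma\cdot U_{p,L+\delta^*(p)} .
\]
For large $L_l\ge l$ let
\[
\mathcal T_l=\{(z,\vartheta,j):\ L\ge L_l,\ \ \|z-\mathsf z\|\le2e^{-3L},\ \ \dist(\vartheta,E_l)\le e^{-4L}\}.
\]
For such a triple there is $p'\in S_l$ with $\|z-\sigma\cdot U_{p',L+\delta^*(p')}\|+|j-c_\infty(p')|\le C_le^{-3L}$. Since $\max_{S_l}\cL<0$, Lemma~\ref{lem:energy}(b),(c) gives
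\begin{equation}\label{eq:room}
\Phi(z)-j\ge C_l^{-1}\Psi\qquad\text{on }\mathcal T_l .
\end{equation}
Hence $\mathcal T_l$ is a subset of $\cH\setminus\cN$. On bounded sets both $L$ and $l$ are bounded, so $\mathcal T=\bigcup_l\mathcal T_l$ is closed in $\cH$.

Let $\chi$ be a locally Lipschitz cutoff that vanishes outside $\mathcal T$ and equals one on the inner tubes $\{L>L_l+1,\ \|z-\mathsf z\|<e^{-3L},\ \vartheta\in E_l\}$. Let $W_1$ be $D_kQ[k]$ times the field
\[
\frac{dj}{ds}=-1,\qquad\dot\vartheta=0,\qquad\dot z=-\chi\,\big(\partial_j\mathsf z+e^{3L}(z-\mathsf z)\big).
\]
In an inner tube $e^{3L}(z-\mathsf z)$ is constant along trajectories. So the inner tubes are forward invariant, and $L\to\infty$ in them. If $S_l$ is a point, the part with $\|\vartheta-\vartheta_l\|<1/4$ is open and invariant.

Consider a maximal trajectory with $j$ bounded below. Its label $\vartheta$ is constant, so it meets at most one tube $\mathcal T_l$. Suppose that $L$ is bounded during its visits. Then $dz/dj$ is bounded. Also $Q$ stays away from zero, by \eqref{eq:room} and because $Q$ increases outside $\mathcal T$. The trajectory then has a limit in $\cH\setminus\cN$, which contradicts maximality.

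So $L$ is unbounded during the visits. It follows that $\vartheta\in E_l$, $p\in S_l$ and $j\downarrow c_\infty(p)$. At a given time, let $L$ now denote its value at the latest visit, and let $U=U_{p,L+\delta^*(p)}$. Since $z$ is constant between visits, $u'=U+m(z-\sigma\cdot U)/\fs$ is within $Ce^{-3L}$ of $U$. Uniform concavity and Lemma~\ref{lem:energy} give
\[
\|\nn(z)-u'\|\le C\|\nabla J(u')\|\le C\sqrt L\,e^{-\theta L},\qquad
C^{-1}\|k\|^2\le\Phi(z)-c_\infty(p)\le C\Psi .
\]
Thus $\|u-U\|$ is exponentially small in $L$. By the Hessian bound, so is $\|\nabla J(u)\|$. This proves (ii) with $\Omega=\{p\}$. The inner tubes give (iii).
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}]
For Theorem~\ref{thm:main} take $S=\Km$. We first choose a locally Lipschitz field $\Xi$ on $\cH^-$ with $\Xi(\upsilon)=\upsilon$ for $\|\upsilon\|\ge1$ and $\|\Xi\|\le1$ on the unit ball. For Theorem~\ref{thm:main} let $\Xi(\upsilon)=\upsilon$ everywhere.

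For Theorem~\ref{thm:exact} we use Bessaga's theorem \cite{Bessaga}: an infinite-dimensional Hilbert space admits a smooth diffeomorphism onto the complement of the origin that is the identity outside a given ball about the origin. Use the ball of radius $1/2$ in $\cH^-$, and let $\Xi_0$ be the pullback of the radial field. On the unit ball put $\Xi=\Xi_0/\max\{1,\|\Xi_0\|\}$. Every trajectory of this $\Xi$ leaves the unit ball in finite time and tends to infinity.

Next choose a smooth $\fr\colon\oH\to[0,1]$, positive exactly off $\Crit\Phi$, with $\|D\fr\|\le1$. We take it so small that $\mathcal Z=\{\|k\|\le2\fr(z)\}$ misses $\mathcal T$ and
\[
\|D_zQ\|+\|D_kQ\|\le\tfrac18|D\Phi[W_0]|\qquad\text{on }\mathcal Z\setminus\Crit J .
\]
A series of bump functions with sufficiently small coefficients has these properties, because $\oH$ is separable and $DQ(z,0)=0$. On $\mathcal Z\setminus\Crit J$ write $k=\fr(z)\upsilon$, put $\chi=\min\{1,2-\|\upsilon\|\}$, and define $\widetilde W$ by
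\[
\dot z=\chi W_0(z),\qquad\dot\upsilon=\Xi(\upsilon).
\]
Outside $\mathcal Z$ let $\widetilde W=W_1$. The definitions agree where $\|\upsilon\|=2$, so $\widetilde W$ is locally Lipschitz on $\cH\setminus\Crit J$. In $\mathcal Z$,
\[
DJ[\widetilde W]\le-\tfrac12\chi\,|D\Phi[W_0]|-\fr D_kQ[\Xi].
\]
For $\|\upsilon\|\le1$ we have $\chi=1$, and the last term is at most $\frac18|D\Phi[W_0]|$. For $\|\upsilon\|\ge1$ the last term is $-D_kQ[k]<0$. So $DJ[\widetilde W]<0$.

Consider a maximal forward trajectory of $\widetilde W$ with energy bounded below. Once outside $\mathcal Z$ it never returns, since off $\mathcal T$ the variable $z$ is constant and $\|k\|$ increases. Lemma~\ref{lem:tubes} then applies. Suppose that it stays in $\mathcal Z$. If its lifetime is finite, $z$ and $\upsilon$ converge, and by maximality $u$ converges to a critical point. If its lifetime is infinite, $\upsilon$ is a bounded trajectory of $\Xi$. This is impossible for the field of Theorem~\ref{thm:exact}. For the field of Theorem~\ref{thm:main} it forces $\upsilon=0$, and Proposition~\ref{prop:orbits} applies. That field is tangent to $\cN=\{k=0\}$.

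It remains to change time. Let $\mathsf r(u)$ be the supremum of the $a\in(0,1]$ such that the ball $B(u,a)$ misses $\Crit J$ and $\widetilde W$ has norm and Lipschitz constant at most $1/a$ on it. Put $\mathsf r=0$ on $\Crit J$. The function $\mathsf r$ is $1$-Lipschitz and positive off $\Crit J$. Hence $W=\mathsf r^2\widetilde W$, extended by zero, has norm at most $1$ and Lipschitz constant at most $3$. Its nonconstant forward trajectories are reparametrizations of the maximal forward trajectories of $\widetilde W$. The energy is bounded below on bounded sets, so (i)--(iii) follow in both theorems.
\end{proof}

\begin{remark}
Suppose that $[a,b]$ contains no critical value of $J$ and no point of $c_\infty(\Kz)$. By Theorem~\ref{thm:main}, every trajectory starting in $\cN\cap\{a\le J\le b\}$ crosses the level $a$ transversally. Hence $\cN\cap\{J\le a\}$ is a strong deformation retract of $\cN\cap\{J\le b\}$, for arbitrary weights.
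\end{remark}

\subsection{Ends with vanishing coefficient}\label{sec:example}

The following example shows that $\Kz$ cannot be replaced by $\Km$ for tangent fields. Let $M$ be the round sphere of area one, with height function $x_3\in[-1,1]$. Take
\[
N=1,\qquad A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma=(4,4),\qquad h_1=h_2=h=3+3x_3-x_3^3 .
\]
The critical points of $\cF$ are the two poles. There $\cL$ is a positive multiple of $\Delta_gh$, which vanishes. So $\Km$ is empty.

By symmetry $\cN$ is the diagonal $u_1=u_2$. On it, $J=\|u_1\|^2-16\pi\log\int he^{u_1}$ is bounded below by the Moser--Trudinger inequality. A critical point would satisfy the Kazdan--Warner identity $\int\nabla h\cdot\nabla x_3\,e^{u_1}=0$ \cite{KW}, which is impossible. Hence, for any descending field tangent to $\cN$ that satisfies (i), all trajectories in $\cN$ are unbounded with energy bounded below.

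\section{The degree at resonance}\label{sec:degree}

We use the results of Chen and Lin \cite{CL02,CL03} on the scalar equation $-\Delta_gu=\rho(he^u/\int he^u-1)$, with $h$ smooth and positive. For $8\pi(N-1)<\rho<8\pi N$ its degree is $\prod_{j=1}^{N-1}(1-\chi(M)/j)$. Let $f_h$ be as in \eqref{eq:scalarF}. With $K_g$ the Gauss curvature, put
\[
l_h(p)=\sum_t\big(\Delta_g\log h+8\pi N-2K_g\big)(p_t)\,h(p_t)e^{8\pi\widetilde G_t(p_t)} .
\]
For a dense set of $h$, the function $f_h$ is Morse and $l_h\neq0$ on its critical set. For such $h$ and $\rho$ near $8\pi N$, large solutions concentrating near a critical point $p$ occur only if $l_h(p)(\rho-8\pi N)>0$. Their total Leray--Schauder index is then
\begin{equation}\label{eq:CL}
\sgn(\rho-8\pi N)\,(-1)^{N+\morse(f_h,p)} .
\end{equation}

Following \cite{LZ11}, we deform the system to this equation. The side of $\Gamma_N$ on which blow-up occurs changes along the deformation. We therefore prescribe the norm of the solution and treat $\tau$ as an unknown. For $|\tau|\le\bar\tau:=1/(2N)$ put
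\[
\mathscr Z(u,\tau)=u-(1-\tau)A\cG\mu(u).
\]
Its zeros are the solutions at $(1-\tau)\rho^*$, and this parameter is resonant only for $\tau=0$.

Let $C_*\subset\Crit\cF$ be open, closed and invariant. Let $\mathscr O\subset\cH$ be the open set where $\mu_1(u)/\rho_1^*$ is within a small fixed distance, in a metric for weak convergence, of $\{N^{-1}\sum_t\delta_{p_t}:p\in C_*\}$. By Lemma~\ref{lem:conc} there is $R_*$ such that zeros with $\|u\|\ge R_*$ have $|\tau|<\bar\tau$ and $u\notin\partial\mathscr O$. For $R_*<R<R^*$ define
\[
\iota(C_*)=\deg\Big(\big(\mathscr Z,\ \|u\|-R\big),\ \{u\in\mathscr O:R_*<\|u\|<R^*\}\times(-\bar\tau,\bar\tau),\ 0\Big).
\]
This Leray--Schauder degree does not depend on the three radii.

\begin{lemma}\label{lem:iota}
\textup{(a)} Suppose that $\tau$ has a fixed strict sign on the zeros with $u\in\mathscr O$ and $\|u\|\ge R_*$. For small $\tau_0$ of that sign, the zeros of $\mathscr Z(\cdot,\tau_0)$ in this region have total index $-\sgn(\tau_0)\,\iota(C_*)$.

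\textup{(b)} $\iota(C_*)=(-1)^N\ind(\nabla\cF,C_*/\mathcal S_N)$.

\textup{(c)} For $0<\tau\le\bar\tau$, the total degree of $\mathscr Z(\cdot,\tau)$ is $\prod_{j=1}^{N-1}(1-\chi(M)/j)$.
\end{lemma}

\begin{proof}
For (a), take $|\tau_0|$ below the minimum of $|\tau|$ over the compact set of these zeros with $\|u\|=R_*$. By Lemma~\ref{lem:conc}, we can take $R^*$ so large that $|\tau|<|\tau_0|$ on all zeros with $\|u\|\ge R^*$. The functions $\|u\|-R$ and $\sgn(\tau_0)(\tau_0-\tau)$ then have the same sign on the boundary zeros of $\mathscr Z$. The linear homotopy between them and the product formula give (a).

For (b) and (c), we deform the data in four steps.
\begin{enumerate}[label=\arabic*.]
\item Move each $\log h_i$ linearly to $\log h_\sigma$.
\item Move $A$ linearly to $\one\one^T-\mathrm{Id}$ and the direction of $\sigma$ to that of $\one$, normalizing so that $\rho^*\in\Gamma_N$.
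\item Move $h_\sigma$ slightly in $C^2$ to a smooth weight for which \eqref{eq:CL} holds.
\item Take $A=\one\one^T-\epsilon\,\mathrm{Id}$ and $\sigma=4\one/(n-\epsilon)$, and decrease $\epsilon$ from $1$ to $0$.
\end{enumerate}
Condition \ref{H} is convex, so Lemma~\ref{lem:conc} applies throughout the first three steps. By \eqref{eq:scalarF}, the first two steps change $\cF$ only by a positive factor. The third keeps the critical points near $\Crit\cF$ and preserves the index of those near $C_*$. Thus $R_*$ can be chosen uniformly, and both degrees are unchanged.

In the last step, zeros satisfy $u_i-u_j=-\epsilon(1-\tau)\cG(\mu_i-\mu_j)$. Pair this with $u_i-u_j$. The convexity of $u\mapsto\log\int h_\sigma e^u$ gives $u_i=u_j$. So for every $\epsilon$ the zeros are the diagonal copies of the scalar solutions with $\rho=8\pi N(1-\tau)$. At $\epsilon=0$ the compact part of $\mathscr Z$ takes values in the diagonal. By the reduction property, both degrees equal their scalar versions. This gives (c). In the scalar case, the argument for (a) and \eqref{eq:CL} show that each critical point contributes $(-1)^{N+\morse}$ to $\iota$, for either sign of $l_h$. Summation gives (b).
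\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By (A2), $\Km=\Kz$ is closed. Critical points near it have $\bb=0$ and $\cL<0$, so it is also open in $\Crit\cF$. Take $C_*=\Km$ and apply Proposition~\ref{prop:sign} with $A'=A$. For large $R_*$, the zeros with $\|u\|\ge R_*$ have $\tau>0$ in $\mathscr O$ by part (c), and $\tau<0$ outside $\mathscr O$ by part (b). So the solutions at $\tau=0$ are bounded, and hence form a compact set. For small $\tau_0>0$, the degree of $\mathscr Z(\cdot,\tau_0)$ on the ball of radius $R_*$ is $\mathrm d_{\rho^*}$. By Lemma~\ref{lem:iota}(a),(c),
\[
\prod_{j=1}^{N-1}\Big(1-\frac{\chi(M)}j\Big)=\mathrm d_{\rho^*}-\iota(\Km).
\]
Lemma~\ref{lem:iota}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
The weights with no balanced critical point form an open set, because $\Crit\cF$ is compact locally uniformly in $h$. For density, first approximate $h$ by smooth weights for which $\cF$ is Morse. This is possible by transversality, since the gradients of $\log h_\sigma$ at distinct points can be varied independently.

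Choose $a\neq0$ with $\sigma\cdot a=0$, and a smooth $\phi$ with $\phi(p_1)\neq\phi(p_2)$ at each of the finitely many critical points. Replacing $\log h$ by $\log h+\epsilon\phi a$ leaves $\cF$ unchanged. The vector $a$ is not parallel to $q$, because $\sigma\cdot q>0$. Hence each critical point is balanced for at most one $\epsilon$. This proves density.

For these weights Theorem~\ref{thm:degree} gives $\mathrm d_{\rho^*}=\prod_{j=1}^{N-1}(1-\chi(M)/j)$. The product is nonzero if $\chi(M)\le0$ or $N=2$.
\end{proof}

The same degree also produces bubbling solutions.

\begin{corollary}
Let $C_*\subset\Crit\cF$ be open, closed and invariant, with $\ind(\nabla\cF,C_*/\mathcal S_N)\neq0$. Then there are solutions at parameters $(1-\tau)\rho^*$, $\tau\to0$, that concentrate at some $p^*\in C_*$. If $p^*$ is not balanced, then $L^2\tau$ has a negative limit.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:iota}(b), $\mathscr Z$ has zeros in $\mathscr O$ of every large norm. Apply Lemma~\ref{lem:conc} and Proposition~\ref{prop:sign}(a).
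\end{proof}

In particular, every nondegenerate critical point of $\cF$ is a blow-up configuration, whether or not it is balanced. The relations among the weights at different blow-up points stated in \cite{HZ} therefore do not hold in general on the upper side of $\Gamma_N$. This is consistent with the restriction to the lower side in \cite{AFHZI}.

\begingroup
\small
\begin{thebibliography}{99}
\setlength{\itemsep}{2pt}

\bibitem{ABA}
M.~Ahmedou and M.~Ben Ayed, Morse inequalities at infinity for a resonant mean field equation, \emph{Commun. Contemp. Math.} 25 (2023), Paper No.~2150054.

\bibitem{AFHZI}
M.~Ahmedou, J.~Fey, Z.~Hu, and L.~Zhang, Liouville systems I: Blow-up analysis and orthogonal decomposition, arXiv:2611.07857 (2026).

\bibitem{AFHZII}
M.~Ahmedou, J.~Fey, Z.~Hu, and L.~Zhang, Liouville systems II: Critical points at infinity in the resonant case, arXiv:2611.29595 (2026).

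\bibitem{AHWZ}
M.~Ahmedou, Z.~Hu, H.~Wang, and L.~Zhang, Morse theory and topological degree for resonant mean field equations on Riemann surfaces with boundary, arXiv:2610.41760 (2026).

\bibitem{Bahri}
A.~Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Research Notes in Mathematics Series 182, Longman, Harlow, 1989.

\bibitem{Bessaga}
C.~Bessaga, Every infinite-dimensional Hilbert space is diffeomorphic with its unit sphere, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 14 (1966), 27--31.

\bibitem{BM}
H.~Brezis and F.~Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.

\bibitem{CL02}
C.-C.~Chen and C.-S.~Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, \emph{Comm. Pure Appl. Math.} 55 (2002), 728--771.

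\bibitem{CL03}
C.-C.~Chen and C.-S.~Lin, Topological degree for a mean field equation on Riemann surfaces, \emph{Comm. Pure Appl. Math.} 56 (2003), 1667--1727.

\bibitem{CSW}
M.~Chipot, I.~Shafrir, and G.~Wolansky, On the solutions of Liouville systems, \emph{J. Differential Equations} 140 (1997), 59--105; erratum, 178 (2002), 630.

\bibitem{FM}
P.~M.~N.~Feehan and M.~Maridakis, \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, \emph{J. Reine Angew. Math.} 765 (2020), 35--67.

\bibitem{HZ}
H.-Y.~Huang and L.~Zhang, On Liouville systems at critical parameters, Part 2: Multiple bubbles, \emph{Calc. Var. Partial Differential Equations} 61 (2022), Paper No.~3; statements are quoted from arXiv:2101.08115.

\bibitem{JM}
A.~Jevnikar and S.-H.~Moon, Existence results for a non-relativistic Chern--Simons model with purely mutual interaction, arXiv:2601.06901 (2026).

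\bibitem{KW}
J.~L.~Kazdan and F.~W.~Warner, Curvature functions for compact 2-manifolds, \emph{Ann. of Math.} (2) 99 (1974), 14--47.

\bibitem{LZ10}
C.-S.~Lin and L.~Zhang, Profile of bubbling solutions to a Liouville system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 117--143.

\bibitem{LZ11}
C.-S.~Lin and L.~Zhang, A topological degree counting for some Liouville systems of mean field type, \emph{Comm. Pure Appl. Math.} 64 (2011), 556--590.

\bibitem{LZ13}
C.-S.~Lin and L.~Zhang, On Liouville systems at critical parameters, Part 1: One bubble, \emph{J. Funct. Anal.} 264 (2013), 2584--2636.

\bibitem{Lucia}
M.~Lucia, A deformation lemma with an application to a mean field equation, \emph{Topol. Methods Nonlinear Anal.} 30 (2007), 113--138.

\bibitem{OS}
H.~Ohtsuka and T.~Suzuki, Palais--Smale sequence relative to the Trudinger--Moser inequality, \emph{Calc. Var. Partial Differential Equations} 17 (2003), 235--255.

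\bibitem{Simon}
L.~Simon, Asymptotics for a class of nonlinear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} (2) 118 (1983), 525--571.

\end{thebibliography}
\endgroup
\end{document}
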